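\documentclass{scrartcl}
\KOMAoptions{paper=a4,abstract=on}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\Eh}{\widehat{E}}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}
\newtheorem{exe}[teo]{Example}

\title{Semicrossed products, \'etale categories,\\ and the branching number of an action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Machado and de Castro identified the semicrossed product of an \'etale action of a restriction semigroup on a second countable space with the operator algebra of its category of germs. We remove the countability hypothesis and determine when the identification survives for non-injective maps. For a left restriction semigroup acting by local homeomorphisms on any locally compact Hausdorff space, the canonical map between the two algebras is an isomorphism if and only if a combinatorial invariant $b$, the branching number, is finite. The norm and the completely bounded norm of its inverse are then both exactly $\sqrt b$. For representations on $L^p$-spaces the constant is $b^{1-1/p}$. We also prove that every left-ample restriction semigroup has the same reduced operator algebra as its category of germs, which settles a problem left open by Machado and de Castro.
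\end{abstract}

\tableofcontents

\section*{Introduction}\addcontentsline{toc}{section}{Introduction}

Non-self-adjoint algebras have been used to encode dynamical systems since the work of Arveson \cite{Arv}. One of their attractions is that the dynamics need not be invertible. The semicrossed products of Peters \cite{Pet}, and the multivariable algebras of Davidson and Katsoulis \cite{DK}, are defined for maps that may be far from injective.

A second tradition starts from partial symmetries. An action of an inverse semigroup on a space has a crossed product, due to Sieben \cite{Sie}, and a groupoid of germs. Paterson \cite{Pat} and Exel \cite{Exel} proved, under countability assumptions, that the crossed product is the $C^*$-algebra of the groupoid. These assumptions are now known to be unnecessary. This follows from the work of Bardadyn, Kwa\'sniewski and McKee \cite{BKM}, which also covers twists and $L^p$-spaces, and Neshveyev gives another proof in \cite[Theorem 3.5]{Nes}.

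Following a suggestion of Kudryavtseva and Lawson \cite{KL}, Machado and de Castro \cite{MC} passed from inverse semigroups to restriction semigroups. Their main theorem is an isometric isomorphism
\[
\A(\C)\cong C_0(X)\rtimes S,
\]
where $S$ acts by partial homeomorphisms on a second countable space $X$ and $\C$ is the category of germs. For the canonical action they also compare the reduced algebras $\A_r(S)$ and $\A_r(\C)$. They obtain equality when $S$ is an inverse semigroup or has finitely many projections, and leave the problem open already for countably many projections \cite[Section 3.3]{MC}.

Recently Kudryavtseva \cite{Kud} constructed categories of germs for one-sided restriction semigroups, which act by arbitrary continuous partial maps. She proved that, in the presence of local units, the semigroup algebra is always the convolution algebra of the universal category. It is natural to ask whether the analytic isomorphism extends in the same way.

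Our purpose is to answer this for every action whose category of germs is \'etale in the sense of \cite{MC}. These are the actions by local homeomorphisms. To an action $\theta$ we attach a number $b(\theta)\in\{1,2,\dots,\infty\}$, which counts the leaves of trees of preimages. There is a canonical complete contraction $\Phi:\A(\C)\to C_0(X)\rtimes_\theta S$. Theorem \ref{main} shows that $\Phi$ is an isomorphism if and only if $b(\theta)<\infty$, and that in this case
\[
\|\Phi^{-1}\|=\|\Phi^{-1}\|_{cb}=\sqrt{b(\theta)}.
\]
No countability is assumed, and $\C$ need not be Hausdorff or cancellative. The actions by injective maps are those with $b(\theta)=1$, so the theorem of \cite{MC} holds for every $X$, completely isometrically. We work on $L^p$-spaces for all $1\le p<\infty$, where the constant is $b(\theta)^{1-1/p}$. The upper bound holds for arbitrary continuous partial maps. The lower bound holds for locally injective maps, and Example \ref{ex:fold} shows that this hypothesis cannot be omitted.

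The paper is arranged as follows. Section \ref{sec:germs} recalls categories of germs and introduces the branching number. Section \ref{sec:reps} defines the two algebras and realizes both as completions of the same convolution algebra. Section \ref{sec:main} proves the main theorem. Section \ref{sec:canonical} treats the canonical action and ends with Theorem \ref{reduced}, which solves the problem on reduced algebras for all left-ample restriction semigroups.

\section{Left restriction semigroups and their categories of germs}\label{sec:germs}

\subsection{Actions and germs}

We follow the terminology of \cite{MC}. In \cite{Kud} the two classes below are called restriction and birestriction semigroups.

\begin{defi}
A \textbf{left restriction semigroup} is a semigroup $S$ with a non-empty commutative subsemigroup $E$ of idempotents and a map $\lambda:S\to E$ such that
\[
\lambda(e)=e,\qquad s\lambda(s)=s,\qquad \lambda(st)=\lambda(\lambda(s)t),\qquad es=s\lambda(es)
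\]
for $s,t\in S$ and $e\in E$. It is a \textbf{restriction semigroup} if there is also $\rho:S\to E$ with $\rho(e)=e$, $\rho(s)s=s$, $\rho(st)=\rho(s\rho(t))$ and $se=\rho(se)s$.
\end{defi}

Write $e\le f$ when $ef=e$. The axioms give $\lambda(se)=\lambda(s)e$ and $\lambda(st)\le\lambda(t)$.

\begin{defi}
Let $X$ be a non-empty locally compact Hausdorff space. An \textbf{action} $\theta$ of a left restriction semigroup $S$ on $X$ consists of open sets $D_e$, $e\in E$, covering $X$, and continuous maps $\theta_s:D_s\to X$, where $D_s:=D_{\lambda(s)}$. We require that $\theta_e$ is the identity of $D_e$ and that $\theta_{st}=\theta_s\circ\theta_t$ as partial maps. In particular $D_{st}=\theta_t^{-1}(D_s)$.
\end{defi}

The \emph{\'etale actions} of \cite{MC} are the actions of restriction semigroups in which each $\theta_s$ is a homeomorphism onto $D_{\rho(s)}$.

Fix an action $\theta$. We recall its \textbf{category of germs} $\C$ from \cite{MC,Kud}. The morphisms are classes $[s,x]$ with $x\in D_s$, where $[s,x]=[t,y]$ means that $x=y$ and $se=te$ for some $e\in E$ with $x\in D_e$. The structure maps are
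\[
\dd[s,x]=x,\qquad \rr[s,x]=\theta_s(x),\qquad [s,\theta_t(x)][t,x]=[st,x].
\]
The sets $\Theta(s,O)=\{[s,x]:x\in O\}$, with $O\subseteq D_s$ open, form a basis for the topology. Put $\Theta_s=\Theta(s,D_s)$. The map $\dd$ is a local homeomorphism, $\rr$ is continuous, and $X$ is identified with the open set $\bigcup_{e\in E}\Theta_e$.

A \textbf{slice} is an open subset of $\C$ on which $\dd$ is injective. It is a \textbf{bisection} if $\rr$ is injective on it too. Thus $\C$ is covered by bisections exactly when all $\theta_s$ are locally injective. It is \'etale in the sense of \cite{MC} exactly when all $\theta_s$ are local homeomorphisms.

For a slice $U$ let $\theta_U=\rr\circ(\dd|_U)^{-1}$. For $f\in C_c(\dd(U))$, let $\delta_Uf$ be the function equal to $f\circ\dd$ on $U$ and to zero elsewhere. We abbreviate $\delta_{\Theta_s}$ to $\delta_s$. The functions $\delta_Uf$ span an algebra $\A_0(\C)$ under the convolution $F*G(\gamma)=\sum_{\alpha\beta=\gamma}F(\alpha)G(\beta)$. Indeed, a product $UV$ of slices is a slice, $\Theta_s\Theta_t=\Theta_{st}$, and
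\begin{equation}\label{product}
\delta_Uf*\delta_Vg=\delta_{UV}\big((f\circ\theta_V)g\big).
\end{equation}
Here and below, a function on an open subset of $X$ is extended by zero. By partitions of unity, the slices in any given cover of $\C$ suffice to span $\A_0(\C)$. So this is the convolution algebra of \cite{MC} when $\C$ is \'etale.

\subsection{The branching number}

\begin{defi}
A \textbf{weight} for $\theta$ is a function $w:X\to\{1,2,\dots,\infty\}$ such that
\[
\sum_{x\in\theta_s^{-1}(y)}w(x)\le w(y)\qquad(s\in S,\ y\in X).
\]
No measurability is required. The \textbf{branching number} $b(\theta)$ is the least value of $\sup_X w$ over all weights.
\end{defi}

Clearly $b(\theta)=1$ if and only if every $\theta_s$ is injective.

\begin{lemma}\label{recursion}
Define $w_0=1$ and $w_{k+1}(y)=\sup_{s\in S}\sum_{x\in\theta_s^{-1}(y)}w_k(x)$. Then $b(\theta)=\sup_{k,y}w_k(y)$.
\end{lemma}

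\begin{proof}
Each $y$ lies in some $D_e$, so $w_{k+1}\ge w_k$. By monotone convergence $\sup_kw_k$ is a weight. By induction, every weight dominates every $w_k$.
\end{proof}

One may picture a tree grown from $y$ by repeatedly replacing a point with distinct preimages under a single map $\theta_s$. The element $s$ may change from vertex to vertex, and different leaves may carry the same point. Then $b(\theta)$ is the supremum of the numbers of leaves.

\section{Representations and their operator algebras}\label{sec:reps}

Fix $p\in[1,\infty)$ and put $\kappa=1-1/p$, with the convention $\infty^0=1$. The letter $H$ denotes a complex space $L^p(\mu)$, possibly zero. Matrices of operators act on the $\ell^p$-sum $H^n$, and complete boundedness refers to these matrix norms.

\subsection{The operator algebra of the category of germs}

\begin{defi}
A \textbf{diagonal representation} of $C_0(X)$ on $H$ is a $*$-homomorphism $\pi:C_0(X)\to L^\infty(\mu)$, acting by multiplication, such that $\pi(C_0(X))H$ spans a dense subspace.
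\end{defi}

For $p=2$, the spectral theorem shows that these are all the nondegenerate $*$-representations, up to unitary equivalence.

\begin{lemma}\label{borel}
Let $\pi$ be a diagonal representation. There are finite Radon measures $m_\xi$, $\xi\in H$, and an extension of $\pi$ to a unital homomorphism on the bounded Borel functions, such that $\|\pi(g)\xi\|^p=\int|g|^p\,dm_\xi$.
\end{lemma}

\begin{proof}
Let $m_\xi$ represent the positive functional $f\mapsto\int\pi(f)|\xi|^p\,d\mu$. Its mass is at most $\|\xi\|^p$, and the norm formula holds on $C_0(X)$. For bounded Borel $g$, choose $f_n\in C_c(X)$ converging to $g$ in $L^p(m_\xi)$ and put $\pi(g)\xi=\lim\pi(f_n)\xi$. This is well defined and preserves the formula. Approximating with respect to a finite sum of the measures $m_\xi$ gives linearity in $\xi$. The identity $\pi(h)\pi(g)\xi=\pi(hg)\xi$ is clear for $h\in C_c(X)$. It follows for Borel $h$ by approximating in $L^p(m_\xi+m_{\pi(g)\xi})$. Finally, $\pi(1)=1$ by nondegeneracy.
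\end{proof}

Write $P(B)=\pi(1_B)$. For a finite Borel partition $(B_j)$ of $X$ we have
\begin{equation}\label{additive}
\|\xi\|^p=\sum_j\|P(B_j)\xi\|^p.
\end{equation}
By inner regularity, $P(B)$ is the strong limit of the $P(K)$ over compact $K\subseteq B$. For open $O$, call a net $(u_i)$ in $C_c(O)$ \emph{exhausting} if $0\le u_i\le1$ and, on each compact subset of $O$, it is eventually equal to $1$. For such a net $\pi(u_i)\to P(O)$ strongly.

\begin{defi}\label{def:rep}
A homomorphism $\Pi:\A_0(\C)\to B(H)$ is \textbf{contractive on} a slice $U$ if $\|\Pi(\delta_Uf)\|\le\|f\|_\infty$ for all $f\in C_c(\dd(U))$. It is a \textbf{representation} if
\begin{enumerate}[(i)]
\item its restriction to $C_c(X)$ extends to a diagonal representation $\pi$;
\item the slices on which it is contractive cover $\C$.
\end{enumerate}
For $F\in M_n(\A_0(\C))$, let $\|F\|_\C\in[0,\infty]$ be the supremum of $\|\Pi(F)\|$ over all representations. When these suprema are finite, $\A^p(\C)$ denotes the Hausdorff completion of $\A_0(\C)$.
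\end{defi}

Corollary \ref{bisections} will show that $\A^2(\C)$ is the algebra $\A(\C)$ of \cite{MC} whenever $\C$ is \'etale.

\begin{lemma}\label{covariance}
Let $\Pi$ be a representation, $U$ a slice, $f\in C_c(\dd(U))$ and $T=\Pi(\delta_Uf)$. Then $T=TP(\dd(U))$, and $\pi(g)T=T\pi(g\circ\theta_U)$ for every bounded Borel function $g$.
\end{lemma}

\begin{proof}
Choose $u\in C_c(\dd(U))$ equal to $1$ on $\supp f$. Then $T=T\pi(u)$, which gives the first claim. For $g\in C_c(X)$, equation \eqref{product} gives $\pi(g)T=T\pi(u\cdot(g\circ\theta_U))=T\pi(g\circ\theta_U)$. Now fix $\xi$, and let $\nu$ be the image of $m_\xi|_{\dd(U)}$ under $\theta_U$. It is a finite Radon measure because $\theta_U$ is continuous. Approximating a Borel $g$ in $L^p(m_{T\xi}+\nu)$ by functions in $C_c(X)$ proves the identity at $\xi$.
\end{proof}

\subsection{The semicrossed product algebra}

\begin{defi}\label{def:pair}
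A \textbf{covariant pair} $(\pi,\sigma)$ consists of a diagonal representation $\pi$ on $H$ and a homomorphism $\sigma$ from $S$ to the contractions on $H$, such that
\[
\sigma_e=P(D_e),\qquad \pi(g)\sigma_s=\sigma_s\pi(g\circ\theta_s)\qquad(e\in E,\ s\in S,\ g\in C_0(X)).
\]
Consider the finite formal sums $\sum_s s\cdot f_s$, with $f_s\in C_c(D_s)$, multiplied by the rule $(s\cdot f)(t\cdot g)=st\cdot(f\circ\theta_t)g$. The \textbf{semicrossed product} $C_0(X)\rtimes^p_\theta S$ is their Hausdorff completion for the seminorm $\sup_{(\pi,\sigma)}\|\sum_s\sigma_s\pi(f_s)\|$. Matrix norms are defined by the same supremum. We omit $p$ when $p=2$.
\end{defi}

\begin{rem}\label{agree}
For an \'etale action and $p=2$, this is the semicrossed product of \cite{MC}. There $\sigma_e$ is the projection onto $\overline{\pi(C_0(D_e))H}$, which is $P(D_e)$. Degenerate pairs add nothing, since $\sigma_s=\sigma_{\rho(s)}\sigma_s\sigma_{\lambda(s)}$. The covariance relation there is $\pi(f\circ\theta_s^{-1})\sigma_s=\sigma_s\pi(f)$ for $f\in C_0(D_s)$, a special case of ours. It implies ours: multiply on the left by $\pi(g)$ and let $f$ run through an exhausting net. Finally, $s\cdot f$ corresponds to the monomial at $s$ with coefficient $f\circ\theta_s^{-1}$ in \cite{MC}, and compactly supported coefficients are dense.
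\end{rem}

The next two propositions adapt the integration and disintegration arguments of \cite{Sie,Exel,MC,BKM,Nes}. Inner regularity and nets take the place of second countability.

\begin{prop}\label{integration}
For every covariant pair there is a representation $\Pi$ with $\Pi(\delta_sf)=\sigma_s\pi(f)$. It is contractive on every $\Theta_s$.
\end{prop}

\begin{proof}
Suppose that $\sum_{i=1}^n\delta_{s_i}f_i=0$. Consider the open sets
\[
O_{ij}=\{x\in D_{s_i}\cap D_{s_j}:[s_i,x]=[s_j,x]\}.
\]
A compact subset of $O_{ij}$ is a finite disjoint union of Borel sets $B$, each contained in some $D_e$ with $s_ie=s_je$. For such a set,
\[
\sigma_{s_i}P(B)=\sigma_{s_ie}P(B)=\sigma_{s_je}P(B)=\sigma_{s_j}P(B).
\]
Adding and taking strong limits gives $\sigma_{s_i}P(O_{ij})=\sigma_{s_j}P(O_{ij})$.

Let $Z$ be an atom of the finite algebra of subsets of $X$ generated by the $O_{ij}$. If $Z\not\subseteq O_{ii}=D_{s_i}$, then $f_i$ vanishes on $Z$. On the remaining indices, $Z\subseteq O_{ij}$ defines an equivalence relation. Let $I$ be one of its classes. The operator $\sigma_{s_i}P(Z)$ is the same for all $i\in I$. Evaluating the given sum at $[s_i,x]$, with $i\in I$ and $x\in Z$, shows that $\sum_{j\in I}f_j$ vanishes on $Z$. Hence $\sum_{j\in I}\sigma_{s_j}\pi(f_j)P(Z)=0$. Summing over $I$ and $Z$ gives $\sum_i\sigma_{s_i}\pi(f_i)=0$.

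Thus $\Pi$ is well defined, and it is clearly contractive on each $\Theta_s$. It is multiplicative by covariance and \eqref{product}. It agrees with $\pi$ on each $C_c(D_e)$, and so on $C_c(X)$.
\end{proof}

\begin{prop}\label{disintegration}
Every representation $\Pi$ that is contractive on all the slices $\Theta_s$ arises in this way from a covariant pair.
\end{prop}

\begin{proof}
Let $u$ run through the exhausting net $\{u\in C_c(D_s):0\le u\le1\}$, ordered pointwise. The contractions $\Pi(\delta_su)$ vanish on the range of $1-P(D_s)$. For $f\in C_c(D_s)$ we eventually have $\Pi(\delta_su)\pi(f)=\Pi(\delta_sf)$, and the vectors $\pi(f)\xi$ are dense in the range of $P(D_s)$. So $\Pi(\delta_su)$ converges strongly to a contraction $\sigma_s$ with
\[
\sigma_s=\sigma_sP(D_s),\qquad \sigma_s\pi(f)=\Pi(\delta_sf).
\]
Clearly $\sigma_e=P(D_e)$, and covariance follows from Lemma \ref{covariance} by taking limits. If $v$ runs through the corresponding net for $D_t$, then
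\[
\Pi(\delta_su)\Pi(\delta_tv)=\sigma_{st}\pi\big((u\circ\theta_t)v\big).
\]
The functions $(u\circ\theta_t)v$ form an exhausting net for $D_{st}$, because $\theta_t$ carries compact subsets of $D_{st}$ to compact subsets of $D_s$. In the limit we get $\sigma_s\sigma_t=\sigma_{st}$.
\end{proof}

Consequently $s\cdot f\mapsto\delta_sf$ identifies $C_0(X)\rtimes_\theta^pS$, at every matrix level, with the Hausdorff completion of $\A_0(\C)$ for
\[
\|F\|_\theta=\sup\{\|\Pi(F)\|:\Pi\text{ is a representation contractive on every }\Theta_s\}.
\]
In particular $\|F\|_\theta\le\|F\|_\C$. Whenever $\A^p(\C)$ is defined, the identity of $\A_0(\C)$ therefore induces a completely contractive homomorphism with dense range,
\[
\Phi:\A^p(\C)\longrightarrow C_0(X)\rtimes^p_\theta S.
\]

\section{The semicrossed product structure and its exact distortion}\label{sec:main}

\subsection{The upper bound}

We show that a bounded weight makes every representation similar to one coming from a covariant pair. The estimate is a form of the Schur test. Since a weight need not be measurable, we use its Borel minorants.

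\begin{lemma}\label{key}
Let $\Pi$ be a representation and let $w:X\to\{1,\dots,N\}$ be any function. There is an invertible $R\in B(H)$ commuting with $\pi$, with $\|R\|\le1$ and $\|R^{-1}\|\le N^\kappa$, such that $R\Pi(\cdot)R^{-1}$ is contractive on every slice $U$ satisfying
\begin{equation}\label{weightU}
\sum_{x\in\theta_U^{-1}(y)}w(x)\le w(y)\qquad(y\in X).
\end{equation}
If $w=1$, then $R=1$. If $p=1$, then $\Pi$ itself is contractive on all slices.
\end{lemma}

\begin{proof}
Let $\mathcal H$ be the upward directed set of Borel functions $h:X\to\{1,\dots,N\}$ with $h\le w$. Put $R_h=\pi(h^{-\kappa})$. For $h\le h'$, Lemma \ref{borel} and the inequality $(a-c)^p\le a^p-c^p$, valid for $a\ge c\ge0$, give
\[
\|(R_h-R_{h'})\xi\|^p\le\|R_h\xi\|^p-\|R_{h'}\xi\|^p.
\]
So $R_h$ converges strongly to a contraction $R$ commuting with $\pi$, and $\|R\xi\|=\inf_h\|R_h\xi\|$. In the same way $R_h^{-1}=\pi(h^\kappa)$ converges strongly. Its limit is the inverse of $R$ and has norm at most $N^\kappa$.

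Let $U$ be a slice and $T=\Pi(\delta_Uf)$, where $\|f\|_\infty\le1$. Each $x\in\dd(U)$ has an open neighbourhood $O$ with $\|TP(O)\|\le1$. To see this, take a slice $V$ on which $\Pi$ is contractive and which contains the point of $U$ over $x$. Take $u\in C_c(\dd(U\cap V))$ with $0\le u\le1$ and $u=1$ on a neighbourhood $O$ of $x$. Then $TP(O)=\Pi(\delta_V(fu))P(O)$.

Fix $h\in\mathcal H$, $\xi\in H$ and $\varepsilon>0$. Choose a compact subset of $\dd(U)$ of nearly full $m_\xi$-measure. Partition it into finitely many Borel sets, each lying in one such $O$ and in one level set of $h$, and approximate these from inside by compact sets. We obtain disjoint compact sets $K_1,\dots,K_k\subseteq\dd(U)$ such that
\[
\|TP(K_i)\|\le1,\qquad h\text{ has a constant value }h_i\text{ on }K_i,\qquad m_\xi\Big(\dd(U)\setminus\bigcup_iK_i\Big)<\varepsilon^p.
\]
Put $\xi'=\sum_iP(K_i)\xi$. Since $T=TP(\dd(U))$, we have $\|T\xi-T\xi'\|\le\varepsilon\|T\|$. If $p=1$, then $\|T\xi'\|\le\sum_i\|P(K_i)\xi\|\le\|\xi\|$, which proves the last assertion.

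Now assume \eqref{weightU}. For $I\subseteq\{1,\dots,k\}$, let $Z_I$ be the set of $y\in X$ with $\{i:y\in\theta_U(K_i)\}=I$. The sets $\theta_U(K_i)$ are compact, so the $Z_I$ form a Borel partition of $X$. Define $h'$ to be $1$ on $Z_\emptyset$ and $h_I:=\sum_{i\in I}h_i$ on $Z_I$ for $I\ne\emptyset$. A point $y\in Z_I$ has distinct preimages $x_i\in K_i$, $i\in I$. Hence $h_I\le\sum_{i\in I}w(x_i)\le w(y)$, and so $h'\in\mathcal H$.

By Lemma \ref{covariance},
\[
P(Z_I)T\xi'=\sum_{i\in I}TP\big(K_i\cap\theta_U^{-1}(Z_I)\big)\xi.
\]
This vanishes for $I=\emptyset$. Put $a_{iI}=m_\xi(K_i\cap\theta_U^{-1}(Z_I))^{1/p}$. For $I\ne\emptyset$, H\"older's inequality gives
\[
\|P(Z_I)T\xi'\|^p\le\Big(\sum_{i\in I}a_{iI}\Big)^p\le h_I^{p-1}\sum_{i\in I}h_i^{1-p}a_{iI}^p.
\]
Using \eqref{additive} and $\kappa p=p-1$, we conclude that
\[
\|RT\xi'\|^p\le\|R_{h'}T\xi'\|^p=\sum_{I\ne\emptyset}h_I^{1-p}\|P(Z_I)T\xi'\|^p
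\le\sum_ih_i^{1-p}m_\xi(K_i)\le\|R_h\xi\|^p.
\]
Let $\varepsilon\to0$ and then take the infimum over $h$. This gives $\|RT\xi\|\le\|R\xi\|$, that is, $\|RTR^{-1}\|\le1$.
\end{proof}

\begin{cor}\label{bisections}
Every representation is contractive on every bisection. If all $\theta_s$ are locally injective, then $\A^p(\C)$ is defined. If $\C$ is \'etale, then $\A^2(\C)$ is the algebra $\A(\C)$ of \cite{MC}.
\end{cor}

\begin{proof}
Take $w=1$ in Lemma \ref{key}. If bisections cover $\C$, the functions supported on them span $\A_0(\C)$, so $\|\cdot\|_\C$ is finite. The algebra of \cite{MC} is universal for the Hilbert space homomorphisms that are $*$-preserving on $C_c(X)$ and contractive on all bisections. Each $F\in\A_0(\C)$ equals $u*F*u$ for some $u\in C_c(X)$, so such a homomorphism may be assumed nondegenerate on $C_c(X)$. The two classes of representations then coincide.
\end{proof}

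\subsection{The lower bound}

We write $\epsilon_z$ for the standard basis vectors of a space $\ell^p(Z)$. The idea of the next proof is that a tree with $M$ leaves gives a row of $M$ operators that is contractive for every covariant pair.

\begin{prop}\label{lower}
Suppose that all $\theta_s$ are locally injective. For every positive integer $N\le b(\theta)$ there is $F\in\A_0(\C)$ with $\|F\|_\theta\le1$ and $\|F\|_\C\ge N^\kappa$.
\end{prop}

\begin{proof}
By a \emph{row of length $M$ at $y$} we mean non-negative functions $F_1,\dots,F_M\in\A_0(\C)$ and morphisms $\gamma_1,\dots,\gamma_M$, not necessarily distinct, with the following properties. Each $\gamma_i$ has range $y$ and satisfies $F_i(\gamma_i)\ge1$, and
\begin{equation}\label{row}
\Big\|\sum_i\Pi(F_i)\xi_i\Big\|^p\le\sum_i\|\xi_i\|^p
\end{equation}
for every $\Pi$ coming from a covariant pair and all vectors $\xi_i$.

We prove by induction on $k$ that, for each positive integer $N\le w_k(y)$, there is a row at $y$ of length at least $N$. For $k=0$ take $\gamma_1=y$ and $F_1\in C_c(X)$ with $0\le F_1\le1=F_1(y)$.

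Suppose $N\le w_{k+1}(y)$. There are $s\in S$, finitely many distinct points $x_j\in\theta_s^{-1}(y)$, and positive integers $N_j\le w_k(x_j)$ with $\sum_jN_j\ge N$. Choose rows $(F_{jl},\gamma_{jl})_l$ at $x_j$ of length at least $N_j$. Choose $u_j\in C_c(D_s)$ with disjoint supports and $0\le u_j\le1=u_j(x_j)$. The non-negative function $\delta_su_j*F_{jl}$ is at least $1$ at $[s,x_j]\gamma_{jl}$, a morphism with range $y$. With $\eta_j=\sum_l\Pi(F_{jl})\xi_{jl}$, equations \eqref{additive} and \eqref{row} give
\[
\Big\|\sum_{j,l}\Pi(\delta_su_j*F_{jl})\xi_{jl}\Big\|^p
=\Big\|\sigma_s\sum_j\pi(u_j)\eta_j\Big\|^p
\le\sum_j\|\eta_j\|^p\le\sum_{j,l}\|\xi_{jl}\|^p.
\]
This completes the induction.

Now let $N\le b(\theta)$. By Lemma \ref{recursion} there is a row $(F_i,\gamma_i)$ of length $M\ge N$ at some $y$. Let $z_i=\dd(\gamma_i)$, and let $n(z)$ be the number of $i$ with $z_i=z$. For the distinct points $z$ among the $z_i$, choose $v_z\in C_c(X)$ with disjoint supports and $0\le v_z\le1=v_z(z)$. Put
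\[
F=\sum_{i=1}^Mn(z_i)^{-1/p}\,F_i*v_{z_i}.
\]
If $\Pi$ comes from a covariant pair, then \eqref{row} gives $\|\Pi(F)\xi\|^p\le\sum_z\|\pi(v_z)\xi\|^p\le\|\xi\|^p$. So $\|F\|_\theta\le1$.

For $G\in\A_0(\C)$ define
\[
\tau(G)\epsilon_x=\sum_{\dd(\gamma)=x}G(\gamma)\epsilon_{\rr(\gamma)}\qquad(x\in X).
\]
This is a homomorphism into the operators on finitely supported vectors of $\ell^p(X)$. For a bisection $U$ we have $\|\tau(\delta_Uf)\|\le\|f\|_\infty$, since $\theta_U$ is injective. Bisections cover $\C$, so $\tau$ is a representation on $\ell^p(X)$.

The vector $\xi=\sum_zn(z)^{1/p}\epsilon_z$ has norm $M^{1/p}$. All terms in $(\tau(F)\xi)(y)$ are non-negative, and the $i$th summand of $F$ contributes at least $1$ through $\gamma_i$. Thus $(\tau(F)\xi)(y)\ge M$, and $\|F\|_\C\ge M^{1-1/p}\ge N^\kappa$.
\end{proof}

\subsection{The isomorphism theorem}

\begin{teo}\label{main}
Let $\theta$ be an action of a left restriction semigroup $S$ on a non-empty locally compact Hausdorff space $X$. Let $\C$ be its category of germs and let $1\le p<\infty$.
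\begin{enumerate}[{\normalfont (i)}]
\item If $b(\theta)<\infty$ or $p=1$, then for all $n$ and all $F\in M_n(\A_0(\C))$,
\[
\|F\|_\theta\le\|F\|_\C\le b(\theta)^{1-1/p}\,\|F\|_\theta.
\]
Hence $\A^p(\C)$ is defined and $\Phi:\A^p(\C)\to C_0(X)\rtimes^p_\theta S$ is a complete isomorphism. For $p=1$ it is always completely isometric.
\item Suppose that $p>1$ and that all $\theta_s$ are locally injective, as is the case when $\C$ is \'etale. Then $\Phi$ is bijective if and only if $b(\theta)<\infty$, and in that case
\[
\|\Phi^{-1}\|=\|\Phi^{-1}\|_{cb}=b(\theta)^{1-1/p}.
\]
In particular, $\Phi$ is isometric if and only if it is completely isometric, if and only if every $\theta_s$ is injective.
\end{enumerate}
\end{teo}

\begin{proof}
(i) Let $\Pi$ be a representation. If $p=1$, it is contractive on every $\Theta_s$ by Lemma \ref{key}. Otherwise apply that lemma to a weight bounded by $b(\theta)$. Then $\Pi'=R\Pi(\cdot)R^{-1}$ agrees with $\Pi$ on $C_c(X)$ and is contractive on every $\Theta_s$. Therefore
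\[
\|\Pi(F)\|\le\|R^{-1}\|\,\|\Pi'(F)\|\,\|R\|\le b(\theta)^\kappa\|F\|_\theta.
\]

(ii) If $\Phi$ is bijective, its inverse is bounded by the open mapping theorem. Proposition \ref{lower} gives $\|\Phi^{-1}\|\ge N^\kappa$ for every integer $N\le b(\theta)$. As $\kappa>0$, the branching number is finite and $\|\Phi^{-1}\|\ge b(\theta)^\kappa$. Part (i) gives the converse and the bound $\|\Phi^{-1}\|_{cb}\le b(\theta)^\kappa$. The last statement follows because an isometry with dense range is bijective.
\end{proof}

By Remark \ref{agree} and Corollary \ref{bisections}, the case $p=2$, $b(\theta)=1$ contains the main theorem of \cite{MC} without its countability hypothesis.

\begin{cor}\label{nocount}
For every \'etale action of a restriction semigroup on a locally compact Hausdorff space, $\A(\C)$ and $C_0(X)\rtimes_\theta S$ are completely isometrically isomorphic.
\end{cor}

\begin{exe}
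Every positive integer $N$ is a branching number. On $\{0,1,\dots,N\}$ take the partial identities together with the restrictions of the constant map $\{1,\dots,N\}\to\{0\}$. The least weight is $N$ at $0$ and $1$ elsewhere.

The branching number can be much larger than the fibres of the maps. On $\{1,\dots,n\}$, $n\ge2$, take the partial identities and all partial maps $s$ with $s(x)>x$. Every fibre has at most $n-1$ points. The least weight satisfies $w(1)=1$ and $w(k)=\sum_{j<k}w(j)$ for $k\ge2$, so $b(\theta)=2^{n-2}$.
\end{exe}

\begin{exe}
Let $\varphi$ be a surjective local homeomorphism of a compact Hausdorff space $X$. Let $S=\mathbb N$, with $E=\{0\}$, act by its iterates. Then $\C$ is the transformation category of \cite[Section 1]{MC}. For $p=2$, covariant pairs are given by contractions $T$ with $\pi(f)T=T\pi(f\circ\varphi)$, the relation underlying Peters' semicrossed product. We claim that
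\[
b(\theta)=\sup_{n,y}|\varphi^{-n}(y)|.
\]
Every weight dominates $y\mapsto|\varphi^{-n}(y)|$. By surjectivity these functions increase with $n$, and their limit is a weight by monotone convergence. This proves the claim. So $\Phi$ is an isomorphism precisely when the iterates of $\varphi$ have uniformly bounded fibres. This fails for $z\mapsto z^2$ on the circle.
\end{exe}

\begin{exe}\label{ex:fold}
Local injectivity cannot be omitted from Theorem \ref{main}(ii). Let $p>1$. Let $S$ consist of all continuous maps from open subsets of $\mathbb R$ to $\mathbb R$, with $E$ the partial identities. Then $b(\theta)=\infty$. We show that every representation $\Pi$ vanishes, so that both algebras are zero and $\Phi$ is bijective.

For some $\varepsilon>0$, $\Pi$ is contractive on the slice $U$ of germs of $x\mapsto|x|$ over $(-\varepsilon,\varepsilon)$. Let $V$ be the bisection of germs of $x\mapsto-x$. Take $f\in C_c((0,\varepsilon))$, and take $u\in C_c((-\varepsilon,\varepsilon))$ with $0\le u\le1$ and $u=1$ on $\pm\supp f$. For $\eta\in H$ put $\xi=\pi(f)\eta$ and $\xi'=\Pi(\delta_Vu)\xi$. Then $\|\xi'\|\le\|\xi\|$ by Corollary \ref{bisections}. Also $\xi=P((0,\infty))\xi$ and $\xi'=P((-\infty,0))\xi'$. Equation \eqref{product} gives $\Pi(\delta_Uu)(\xi+\xi')=2\xi$, whence $2^p\|\xi\|^p\le2\|\xi\|^p$ and $\xi=0$.

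Thus $\pi(f)=0$. Each translate of $f$ lies in the ideal of $\A_0(\C)$ generated by $f$, and the translates of all such $f$ span $C_c(\mathbb R)$. So $\pi=0$, and $H=0$ by nondegeneracy.
\end{exe}

\section{The category of germs of the canonical action}\label{sec:canonical}

In this section $p=2$, and $S$ is a left restriction semigroup with \textbf{local units}: for each $s$ there is $e\in E$ with $es=s$. Every restriction semigroup has this property.

Let $\Eh$ be the space of non-zero multiplicative maps $E\to\{0,1\}$, with the topology of pointwise convergence. The sets $D_e=\{\phi:\phi(e)=1\}$ are compact and open, and their characteristic functions $1_e$ span a dense subalgebra of $C_0(\Eh)$. The \textbf{canonical action} \cite{MC,Kud} is
\[
\theta_s(\phi)(e)=\phi(\lambda(es))\qquad(\phi\in D_s,\ e\in E).
\]
Let $\C$ be its category of germs. Let $\iota:\mathbb C[S]\to\A_0(\C)$ be the homomorphism with $\iota(s)=1_{\Theta_s}$.

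\subsection{The full case}

As in \cite{MC}, a representation of $S$ is a homomorphism $\sigma$ into the contractions on a Hilbert space that sends $E$ to orthogonal projections. The algebra $\A(S)$ is the Hausdorff completion of $\mathbb C[S]$ for the supremum over these representations. For restriction semigroups the next result is in \cite[Section 2]{MC}, and the argument carries over.

\begin{prop}\label{AS}
The map $\iota$ induces a completely isometric isomorphism $\A(S)\cong C_0(\Eh)\rtimes_\theta S$.
\end{prop}

\begin{proof}
Let $\sigma$ be a representation of $S$. Since there are local units, we may restrict to the closed span of the ranges of the $\sigma_e$ without changing any norm. By \cite[Proposition 10.6]{Exel} there is a $*$-representation $\pi$ of $C_0(\Eh)$ with $\pi(1_e)=\sigma_e$, and it is now nondegenerate. As $1_e\circ\theta_s=1_{\lambda(es)}$, we have
\[
\pi(1_e)\sigma_s=\sigma_{es}=\sigma_s\sigma_{\lambda(es)}=\sigma_s\pi(1_e\circ\theta_s).
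\]
By density, $(\pi,\sigma)$ is a covariant pair. Conversely, each covariant pair contains a representation $\sigma$ of $S$, and its integrated form sends $\iota(s)$ to $\sigma_s$. So $\iota$ is completely isometric. Its range is dense, because $\iota(se)=\delta_s(1_e1_{\lambda(s)})$ and the functions $1_e1_{\lambda(s)}$ span a dense subspace of $C(D_s)$.
\end{proof}

Theorem \ref{main} therefore applies with $\A(S)$ in place of the semicrossed product.

\begin{cor}
For every restriction semigroup $S$, the algebras $\A(S)$ and $\A(\C)$ are completely isometrically isomorphic.
\end{cor}

\begin{proof}
For $\phi\in D_s$ we have $\theta_s(\phi)(\rho(se))=\phi(\lambda(se))=\phi(e)$. Hence every $\theta_s$ is injective and $b(\theta)=1$.
\end{proof}

\begin{exe}
The algebraic isomorphism of \cite{Kud} does not always pass to full operator algebras. Let $S$ be the monoid of all partial maps of $\{1,2\}$. The space $\Eh$ is the finite set of subsets $Y\subseteq\{1,2\}$, and $\theta_s(Y)=s(Y)$ for $Y$ contained in the domain of $s$. The constant map with value $1$ sends both $\{1\}$ and $\{2\}$ to $\{1\}$, so $b(\theta)=\infty$. Both algebras are finite dimensional, so $\Phi$ is surjective. By Theorem \ref{main} it is not injective. Hence $\dim\A(S)<\dim\A(\C)$.
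\end{exe}

\subsection{The reduced case}

Suppose now that $S$ is also \textbf{left-ample}, meaning that $st=su$ implies $\lambda(s)t=\lambda(s)u$. The regular representation of $S$ on $\ell^2(S)$ is given by the partial isometries
\[
L_s\epsilon_t=\begin{cases}\epsilon_{st},&\text{if }\lambda(s)t=t,\\0,&\text{otherwise.}\end{cases}
\]
Since $\lambda(s)t=t\lambda(st)$, the condition is equivalent to $\lambda(st)=\lambda(t)$. In a restriction semigroup it is the condition $\rho(t)\le\lambda(s)$ used in \cite{MC}. The regular representation of $\C$ is defined on finitely supported vectors of $\ell^2(\C)$ by
\[
\Lambda(F)\epsilon_\gamma=\sum_{\dd(\beta)=\rr(\gamma)}F(\beta)\epsilon_{\beta\gamma}.
\]
The proof below shows that these operators are bounded. The reduced algebras $\A_r(S)$ and $\A_r(\C)$ are the closures of $L(\mathbb C[S])$ and $\Lambda(\A_0(\C))$.

For inverse semigroups, the following theorem is due to Paterson \cite{Pat} and to Khoshkam and Skandalis \cite[Theorem 3.5]{KS}. The use of principal characters comes from that setting, and the first half of the proof is in \cite[Section 3.3]{MC}. For the reverse inequality, we reproduce any finite part of a source fibre of $\C$ inside $S$.

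\begin{teo}\label{reduced}
Let $S$ be a left-ample left restriction semigroup with local units, for instance any left-ample restriction semigroup. Then $L_s\mapsto\Lambda(1_{\Theta_s})$ extends to a completely isometric isomorphism $\A_r(S)\cong\A_r(\C)$.
\end{teo}

\begin{proof}
The operator $\Lambda(\iota(s))$ sends $\epsilon_{[t,\phi]}$ to $\epsilon_{[st,\phi]}$ if $\phi(\lambda(st))=1$, and to zero otherwise. Fix $a=\sum_{s\in Q}s\otimes a_s$, where $Q\subseteq S$ is finite and $a_s\in M_n(\mathbb C)$. We show that $\|\Lambda(\iota(a))\|=\|L(a)\|$.

For $e\in E$, let $\varsigma_e\in\Eh$ be the characteristic function of $\{f\in E:f\ge e\}$. The map $t\mapsto[t,\varsigma_{\lambda(t)}]$ is injective. Indeed, equality of the germs of $t$ and $t'$ gives $\lambda(t)=\lambda(t')$ and $tf=t'f$ for some $f\ge\lambda(t)$, so $t=t'$. Moreover, $\varsigma_{\lambda(t)}(\lambda(st))=1$ exactly when $\lambda(st)=\lambda(t)$. The resulting isometry $\ell^2(S)\to\ell^2(\C)$ therefore intertwines $L$ and $\Lambda\circ\iota$. This gives $\|L(a)\|\le\|\Lambda(\iota(a))\|$.

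For the reverse inequality, note that $\Lambda$ preserves sources. It is thus enough to consider a vector
\[
\xi=\sum_{i=1}^m\epsilon_{[t_i,\phi]}\otimes\xi_i,\qquad\xi_i\in\mathbb C^n,
\]
where the germs $[t_i,\phi]$ are distinct and have the same source $\phi$. Let
\[
J=\{(s,i):s\in Q,\ 1\le i\le m,\ \phi(\lambda(st_i))=1\}.
\]
Taking a finite product of projections in $\phi^{-1}(1)$, we find $e\in E$ with $\phi(e)=1$ such that
\begin{enumerate}[(i)]
\item $e\le\lambda(t_i)$ for all $i$, and $e\le\lambda(st_i)$ for all $(s,i)\in J$;
\item $st_ie=s't_je$ whenever $(s,i),(s',j)\in J$ and $[st_i,\phi]=[s't_j,\phi]$.
\end{enumerate}
The elements $t_ie$ are distinct, since $t_ie=t_je$ would give $[t_i,\phi]=[t_j,\phi]$. Hence $\xi'=\sum_i\epsilon_{t_ie}\otimes\xi_i$ has the same norm as $\xi$.

We have $\lambda(t_ie)=e$ and $\lambda(st_ie)=\lambda(st_i)e$. So, for $s\in Q$, the vector $L_s\epsilon_{t_ie}$ is non-zero exactly when $e\le\lambda(st_i)$. By (i) and $\phi(e)=1$, this happens exactly when $(s,i)\in J$. Therefore
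\[
L(a)\xi'=\sum_{(s,i)\in J}\epsilon_{st_ie}\otimes a_s\xi_i,\qquad
\Lambda(\iota(a))\xi=\sum_{(s,i)\in J}\epsilon_{[st_i,\phi]}\otimes a_s\xi_i.
\]
By (ii) and the definition of germs, two basis vectors coincide in the first sum if and only if the corresponding ones coincide in the second. The two sums thus have the same norm, and $\|\Lambda(\iota(a))\xi\|\le\|L(a)\|\,\|\xi\|$.

In particular $\Lambda(\iota(s))$ is a contraction. For $f\in C(D_s)$, the operator $\Lambda(f)$ is multiplication by $f\circ\rr$. So $\Lambda(\delta_sf)=\Lambda(\iota(s))\Lambda(f)$ has norm at most $\|f\|_\infty$. Hence $\Lambda$ takes bounded values, and $\Lambda(\iota(\mathbb C[S]))$ is dense in $\A_r(\C)$ by the last step in the proof of Proposition \ref{AS}.
\end{proof}

\end{document}
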